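# Tropical reproducing kernels: central symmetry, minimal factorization and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronszajn's theorem matches positive semidefinite kernels one-to-one with an intrinsically defined class of function spaces, which are also the minimal feature spaces. Its tropical analogue, due to Aubin-Frankowski and Gaubert, characterizes the kernels and leaves open both the description of the spaces and the minimal factorization. We answer these two questions over arbitrary sets. Tropical positive semidefinite kernels are in bijection with max-plus function spaces equipped with a point reflection for the uniform distance, and the space of a kernel is a retract of each of its feature spaces. We then ask whether the range of a kernel alone determines it up to constants. It does, unless the kernel contains one of three explicit patterns, each of which is a counterexample.

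## 1. Introduction

**Context.** The theory of Aronszajn (1950) goes beyond the existence of a feature map. Reproducing kernel Hilbert spaces can be recognized without exhibiting a kernel, each has exactly one kernel, and each is a quotient of every feature space of that kernel (Steinwart and Christmann, 2008, Theorem 4.21). In max-plus analysis, a kernel $b:X\times X\to\mathbb R\cup\{-\infty\}$ acts on $\overline{\mathbb R}^X$ by the conjugation
$$\bar Bf(x)=\sup_{y\in X}\ b(x,y)-f(y).$$
Its range $\operatorname{Rg}(B)$ consists, for instance, of convex, semiconvex or Lipschitz functions. The kernel is *tropical positive semidefinite* (tpsd) if it is symmetric and $2b(x,y)\le b(x,x)+b(y,y)$ for all $x,y$.

**Main results.** Our starting point is the following theorem.

**Theorem 1.1** (Aubin-Frankowski and Gaubert, 2022). *For a kernel $b$, the following are equivalent:*

i) *$b$ is tpsd;*

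ii) *for some set $Z$ and some $\psi:X\times Z\to\mathbb R\cup\{-\infty\}$,*
$$b(x,y)=\sup_{z\in Z}\ \psi(x,z)+\psi(y,z);\tag{1}$$

iii) *$b$ reproduces $\operatorname{Rg}(B)$ in the sesquilinear sense and obeys a tropical Cauchy–Schwarz inequality.*

All three are properties of a given kernel, and the proof takes $Z=X\times X$. The authors ask for counterparts of the topological characterization of the spaces and of the minimal factorization. They also leave aside uniqueness.

A point with $b(x,x)=-\infty$ has $b(x,\cdot)\equiv-\infty$ and can be deleted, so *tpsd kernels will always have a finite diagonal*. Set
$$\phi(x)=\tfrac12b(x,x),\qquad \mathcal H_b=\{f\in\operatorname{Rg}(B)\mid f-\phi\text{ is bounded}\}.$$
A *max-plus function space* is a nonempty set $\mathcal H\subset\mathbb R^X$ whose elements have bounded differences, which is stable under adding constants, and which contains the pointwise supremum of each nonempty subfamily having an upper bound in $\mathcal H$. It carries the uniform distance. A *point reflection* of a metric space is an isometric involution with an isolated fixed point.

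**Theorem 1.2** (Tropical Moore–Aronszajn theorem). *Let $X$ be any nonempty set.*

i) *The map $b\mapsto(\mathcal H_b,\bar B)$ is a bijection from the tpsd kernels on $X$ onto the pairs formed by a max-plus function space on $X$ and a point reflection of it.*

ii) *The space $\mathcal H_b$ is a feature space of $b$ and a retract of every other one. It is the only minimal feature space, up to isomorphism. The least cardinality of $Z$ in (1) is the least one for which there is an isometric embedding $J:\mathcal H_b\to\ell_\infty(Z)$ with $J\bar B=-J$.*

iii) *Among tpsd kernels, $b$ is determined by the set $\operatorname{Rg}(B)$, up to additive constants, unless it contains a fork, a Hankel chain or a ladder. None of these three types of kernels is so determined.*

The full statements are Theorems 3.1, 4.3, 4.5 and 5.3. In i), no compatibility between the reflection and the max-plus operations is assumed: sesquilinearity and positivity both follow from the metric. Theorem 3.3 also removes the max-plus structure from the hypotheses. One consequence of iii) is that a bounded Hilbertian kernel, such as the Gaussian one, is determined up to a constant by its tropical range.

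**Related work.** Ranges of symmetric kernels were characterized through sesquilinear anti-involutions by Aubin-Frankowski and Gaubert (2022, Theorem 5.1). This builds on the duality between row and column spaces (Cohen et al., 2004; Develin and Sturmfels, 2004), whose converse for matrices is due to Hollings and Kambites (2012). For strongly regular idempotent matrices, Johnson and Kambites (2014) relate symmetry to invariance of the range under $f\mapsto-f$. On the ordinary cone of an order unit space, Lemmens et al. (2025, Theorem 3.5) show that symmetries of Thompson's metric reverse the gauge. The first step in the proof of Theorem 3.1 is a max-plus counterpart of that fact.

For $|X|=n$, Cartwright and Chan (2012) obtained the sharp worst-case bound $|Z|\le\max(n,\lfloor n^2/4\rfloor)$ in (1). Our treatment of minimality borrows from the theory of injective hulls (Isbell, 1964; Dress, 1984), whose link with tropical modules is developed by Willerton (2013).

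Aubin-Frankowski and Gaubert (2024) describe the isomorphisms of several ranges, including those of continuous kernels on compact sets, by means of irreducible elements. Section 5 uses decreasing sequences instead, and needs neither compactness nor irreducible elements. For kernels of finite graphs, uniqueness is a reconstruction problem, which Fomin et al. (2011) and Borgwardt et al. (2025) solved for graphs with no induced 4-cycle. The orbit argument of the latter paper is a finite prototype of ours.

Section 2 collects the tools. Sections 3, 4 and 5 prove the three parts of Theorem 1.2 in turn.

## 2. Preliminaries on conjugations and tropical scalar products

**Notations:** We write $\overline{\mathbb R}=[-\infty,+\infty]$, $\|\cdot\|$ for the uniform norm and $\vee$ for the pointwise maximum. Kernels $a,b,b',c$ have conjugations $\bar A,\bar B,\bar B',\bar C$, in which terms where the kernel is $-\infty$ are omitted. We put $b_x=b(\cdot,x)$ and call the functions $b_x+\lambda$, $\lambda\in\mathbb R$, *generators*. Thus $\operatorname{Rg}(B)$ is the set of all suprema of generators. For $f,g\in\overline{\mathbb R}^X$, let
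$$F(f,g)=\inf\{t\in\mathbb R\mid f\le g+t\}.$$
This quantity preserves suprema in $f$. If $f,g$ are real with bounded difference, then
$$\|f-g\|=F(f,g)\vee F(g,f),\qquad F(f,g)=\lim_{t\to+\infty}\|f+t-g\|-t.\tag{2}$$

Let $b$ be symmetric. Then $\bar Bg(x)=F(b_x,g)$ and $\bar B(f+t)=\bar Bf-t$, and $\bar Bf\le g$ is equivalent to $\bar Bg\le f$. Hence
$$F(\bar Bf,g)=F(\bar Bg,f).\tag{3}$$
As for any Galois connection, $\bar B^3=\bar B$, so $\bar B$ is an order-reversing involution of $\operatorname{Rg}(B)$. We define a scalar product on $\operatorname{Rg}(B)$ by
$$(f,g)_b=F(f,\bar Bg).$$
By (3) it is symmetric. It preserves suprema and commutes with constants in each argument, and
$$(f,b_x)_b=\bar B\bar Bf(x)=f(x),\qquad (b_x,b_y)_b=b(x,y).\tag{4}$$
Formula (4) and the next lemma recast the reproducing property and the Cauchy–Schwarz inequality of Theorem 1.1.

**Lemma 2.1.** *Let $b$ be tpsd. Then $\phi$ is the only fixed point of $\bar B$, and $(f,f)_b=2(f,\phi)_b=2F(f,\phi)$ on $\operatorname{Rg}(B)$. If $(f,f)_b$ and $(g,g)_b$ are not $+\infty$, then*
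$$2(f,g)_b\le(f,f)_b+(g,g)_b.\tag{5}$$

*Proof.* We have $b(x,y)-\phi(y)\le\phi(x)$, with equality at $y=x$, so $\bar B\phi=\phi$. If $f\le\phi+s$ and $g\le\phi+t$, then $(f,g)_b\le s+t$. If $b_x+\lambda\le f$, then $(f,f)_b\ge b(x,x)+2\lambda=2(b_x+\lambda,\phi)_b$. Taking the supremum gives $(f,f)_b\ge2(f,\phi)_b$. The identity and (5) follow.

A fixed point $f$ has $(f,f)_b=F(f,f)\le0$, so $f\le\phi$. Applying $\bar B$ gives $f\ge\phi$. ∎

We call $\phi$ the *center* of $b$, and $\tilde b(x,y)=b(x,y)-\phi(x)-\phi(y)\le0$ its *normalization*. When $\tilde b$ is bounded, $\operatorname{Rg}(B)$ is just $\mathcal H_b$ together with the constants $\pm\infty$.

The next lemma is the basic argument of the theory of tight spans (Isbell, 1964; Dress, 1984).

**Lemma 2.2.** *Let $b$ be symmetric, and let $u$ and $\bar Bu$ be real-valued with $\bar Bu\le u$. Then $\bar B$ has a fixed point $v$ with $\bar Bu\le v\le u$.*

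*Proof.* Let $\mathcal U=\{v\le u\mid\bar Bv\le v\}$. Its elements satisfy $\bar Bu\le\bar Bv\le v\le u$. For real $v$, the condition $\bar Bv\le v$ reads $v(x)+v(y)\ge b(x,y)$, so it passes to infima of chains in $\mathcal U$. By Zorn's lemma, $\mathcal U$ has a minimal element $v$. The function $v'=(v+\bar Bv)/2\le v$ satisfies
$$2v'(x)+2v'(y)=[v(x)+\bar Bv(y)]+[v(y)+\bar Bv(x)]\ge2b(x,y).$$
Thus $v'\in\mathcal U$, so $v'=v$ and $\bar Bv=v$. ∎

## 3. A metric theory: tpsd kernels as point reflections

### 3.1. Spaces of functions

**Theorem 3.1.** *If $b$ is tpsd, then $\mathcal H_b$ is a max-plus function space and $\bar B$ is a point reflection of it. Conversely, let $S$ be a point reflection of a max-plus function space $\mathcal H$. There is exactly one tpsd kernel $b$ such that $\mathcal H=\mathcal H_b$ and $S=\bar B$ on $\mathcal H$, namely*
$$b(x,y)=\inf_{g\in\mathcal H}\ g(x)+Sg(y).\tag{6}$$

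We first show that isometries which roughly respect constants do so exactly.

**Lemma 3.2.** *Let $U$ be a surjective isometry of a max-plus function space $\mathcal H$, and let $\varepsilon=\pm1$. Suppose that $\|U(f_0+s)-f_0-\varepsilon s\|$ is bounded over $s\in\mathbb R$ for one $f_0\in\mathcal H$. Then $U(f+s)=Uf+\varepsilon s$ for all $f$ and $s$.*

*Proof.* Fix $f$. Since $U$ is an isometry, $\|U(f+s)-Uf-\varepsilon s\|$ is bounded in $s$. For each $g\in\mathcal H$, the function $s\mapsto\|U(f+s)-g\|=\|f+s-U^{-1}g\|$ is convex. Taking $g=Uf\mp t$ and using (2), we find that
$$s\mapsto F(U(f+s),Uf)-\varepsilon s\qquad\text{and}\qquad s\mapsto F(Uf,U(f+s))+\varepsilon s$$
are convex. They are bounded on $\mathbb R$ and vanish at $0$, so they vanish identically. This gives both inequalities between $U(f+s)$ and $Uf+\varepsilon s$. ∎

*Proof of Theorem 3.1.* The set $\mathcal H_b$ inherits its stability properties from $\operatorname{Rg}(B)$. It is preserved by $\bar B$, which fixes $\phi$ and reverses order and constants. By (2), (3) and Lemma 2.1, $\bar B$ is an isometric involution of $\mathcal H_b$ with a single fixed point.

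Conversely, let $\phi$ denote an isolated fixed point of $S$.

*Step 1: $S$ reverses constants and order.* Put $\tau_tf=f+t$ and $\sigma_t=S\tau_tS$. The isometry $\sigma_t$ moves every point by $|t|$, so it commutes with every $\tau_s$ by Lemma 3.2. Therefore $\rho_t=\sigma_t\tau_t$ is a one-parameter group, and $S\rho_tS=\tau_t\sigma_t=\rho_t$.

It follows that $\rho_t\phi$ is a fixed point of $S$ within distance $2|t|$ of $\phi$. Hence $\rho_t\phi=\phi$ for small $t$, and then for all $t$ by the group law. This means $S(\phi+t)=\phi-t$. Lemma 3.2 with $\varepsilon=-1$, followed by (2), yields
$$S(f+t)=Sf-t,\qquad F(Sf,Sg)=F(g,f).\tag{7}$$

*Step 2: construction of the kernel.* For $x\in X$ and $t\in\mathbb R$, let $m_{x,t}$ be the greatest $f\in\mathcal H$ with $f(x)\le0$ and $f\le\phi+t$. It exists by stability under suprema. By definition, $F(f,m_{x,t})=f(x)\vee(F(f,\phi)-t)$ for $f\in\mathcal H$. So, by (7), the function $k_{x,t}=Sm_{x,t}$ satisfies
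$$F(k_{x,t},g)=Sg(x)\vee F(\phi-t,g)\qquad(g\in\mathcal H).\tag{8}$$

An element $k\in\mathcal H$ is determined by the function $F(k,\cdot)$ on $\mathcal H$. Hence $k_{x,t}=k_{x,s}\vee(\phi-t)$ for $s\ge t$. As $s\to+\infty$, the functions $k_{x,s}$ decrease to a function $b_x=:b(\cdot,x)$, and $k_{x,t}=b_x\vee(\phi-t)$. Letting $t\to+\infty$ in (8) gives $F(b_x,g)=Sg(x)$.

In particular $b(y,x)\le g(y)+Sg(x)$ for all $g\in\mathcal H$. For $g=k_{x,t}$ the right-hand side is at most $k_{x,t}(y)$, which tends to $b(y,x)$. This proves (6). Since $S$ is an involution, $b$ is symmetric. Thus $\bar B=S$ on $\mathcal H$, and $\mathcal H\subset\operatorname{Rg}(B)$.

Now let $g\in\operatorname{Rg}(B)$ with $\|g-\phi\|\le r<\infty$. Then $g$ is the supremum of the functions $(b_x+\lambda)\vee(\phi-r)=k_{x,r+\lambda}+\lambda$, taken over the generators $b_x+\lambda\le g$. Hence $g\in\mathcal H$. So $\mathcal H$ consists exactly of the elements of $\operatorname{Rg}(B)$ at finite distance from $\phi$.

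*Step 3: positivity.* By (6), $b(x,y)\le\phi(x)+\phi(y)$. It remains to prove $b(x,x)=2\phi(x)$. Otherwise, for some $x$ and all small $\epsilon>0$, we have $b(x,x)\le2\phi(x)-2\epsilon$. Let $u$ equal $\phi-\epsilon$ at $x$ and $\phi+\epsilon$ elsewhere. Then $u(y)+u(z)\ge b(y,z)$ for all $y,z$, so
$$\phi-\epsilon=\bar B(\phi+\epsilon)\le\bar Bu\le u.$$
Lemma 2.2 provides a fixed point $v$ of $\bar B$ with $\|v-\phi\|=\epsilon$. By Step 2 it lies in $\mathcal H$, which contradicts the isolation of $\phi$. So $b$ is tpsd with center $\phi$, and $\mathcal H=\mathcal H_b$.

*Step 4: uniqueness.* If $(\mathcal H,S)=(\mathcal H_a,\bar A)$ with $a$ tpsd, then $a$ has center $\phi$ by Lemma 2.1. The function $a_x\vee(\phi-t)$ lies in $\mathcal H$ and satisfies (8), so it equals $k_{x,t}$. Hence $a_x=b_x$. ∎

**Examples of $(\mathcal H_b,\bar B)$:**

i) For $b=-d$ with $d$ a metric, we obtain the bounded 1-Lipschitz functions, reflected by $f\mapsto-f$.

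ii) For the Euclidean scalar product, we obtain the convex functions at finite distance from $|x|^2/2$, reflected by the Fenchel transform.

iii) The tropical cone generated by finitely many vectors of $\mathbb R^n$ is the column space of a tpsd matrix if and only if it has a point reflection.

### 3.2. Abstract metric spaces

A metric space $M$ is *hyperconvex* if closed balls with centers $p_i$ and radii $r_i$ have a common point whenever $d(p_i,p_j)\le r_i+r_j$ for all $i,j$. A *gated line* is an isometric embedding $\gamma:\mathbb R\to M$ such that, for each $p\in M$, the function $t\mapsto d(p,\gamma(t))$ has the form $r+|t-c|$. The passage from balls to suprema in the next proof follows an idea of Nachbin (1950).

**Theorem 3.3.** *A nonempty metric space $M$ is isometric to $\mathcal H_b$ for some tpsd kernel $b$ if and only if it is hyperconvex, has a point reflection, and is covered by gated lines at finite Hausdorff distance from one another.*

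*Proof.* In $\mathcal H_b$, the lines $t\mapsto f+t$ are gated by (2), and are at finite distance from one another. Balls are order intervals $[f-r,f+r]$. The condition on the radii says that every lower end is below every upper end, so the supremum of the lower ends is a common point.

Conversely, take two lines $\gamma,\gamma'$ of the cover. Write $d(\gamma(s),\gamma'(t))=r(s)+|t-c(s)|$, where $r$ is bounded. This expression is convex in $s$ because $\gamma$ is gated. Letting $t\to\pm\infty$ shows that $r\mp c$ are convex. So $r$ is convex, hence constant, and $c$ is affine. Its slope is $\pm1$, again because $\gamma$ is gated.

Orient every line so that its slope relative to one fixed line is $1$. Then $d(\gamma(s),\gamma'(s))$ is bounded for any two lines, so all slopes are $1$. Lines that meet now differ by a shift of the parameter. Therefore $\gamma(s)+t:=\gamma(s+t)$ defines an isometric action of $\mathbb R$ on $M$.

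Put $\delta(p,q)=\lim_{t\to+\infty}d(p+t,q)-t$. This real function satisfies the triangle inequality, and
$$\delta(p,p)=0,\qquad \delta(p+s,q+t)=\delta(p,q)+s-t,\qquad d(p,q)=\delta(p,q)\vee\delta(q,p).$$
Hence $\iota(p)=\delta(p,\cdot)$ satisfies $F(\iota(p),\iota(q))=\delta(p,q)$. So $\iota$ embeds $M$ isometrically in $\mathbb R^M$ and commutes with constants. Order $M$ through $\iota$, so that balls are again the intervals $[p-r,p+r]$.

Let $(p_i)$ be a family containing $p_0$ and bounded above by $q_0$. For each $i$, choose a ball with lower end $p_i$ and upper end above $q_0$. For each upper bound $q$ of the family, choose a ball with upper end $q$ and lower end below $p_0$. Every lower end is below every upper end, so these balls have a common point $p$. It is the least upper bound of $(p_i)$.

Since $\delta(p,q)\le t$ means $p\le q+t$, we get $\iota(p)=\sup_i\iota(p_i)$ pointwise. Thus $\iota(M)$ is a max-plus function space, and Theorem 3.1 applies. ∎

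## 4. Minimal factorization of tpsd kernels

### 4.1. The universal property

In view of Section 3, the spaces $\mathcal H_a$ play the part of Hilbert spaces. Throughout, $a$ is a tpsd kernel on a set $Z$, with center $\chi$. A map is *topical* if it preserves the order and commutes with real constants.

**Definition 4.1.** A *feature space* of a tpsd kernel $b$ is a space $\mathcal H_a$ together with a map $\Phi:X\to\operatorname{Rg}(A)$ such that $b(x,y)=(\Phi(x),\Phi(y))_a$. Its *truncated features* are $\Phi_t(x)=\Phi(x)\vee(\chi-t)$, $t\in\mathbb R$, which lie in $\mathcal H_a$ by Lemma 2.1.

A *morphism* $P:\mathcal H_a\to\mathcal H_{a'}$ is a topical map that commutes with the reflections. It *carries* $\Phi$ to $\Phi'$ if $P\Phi_t(x)=\Phi'_t(x)$ for all $x,t$. A feature space is *minimal* if every feature space of $b$ maps onto it by a morphism carrying features to features.

Morphisms do not increase $F$, so they increase neither distances nor scalar products. They send center to center.

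If $a$ is $0$ on the diagonal and $-\infty$ elsewhere, then $\mathcal H_a=\ell_\infty(Z)$ and $\bar Au=-u$, and we recover the factorizations (1). By (4), $\mathcal H_b$ with $x\mapsto b_x$ is also a feature space, which we call *canonical*. Its truncated features are $k_{x,t}=b_x\vee(\phi-t)$.

The main tool is an extension property of Kirszbraun type.

**Lemma 4.2.** *Let $(u_i)\subset\mathcal H_a$ and $(v_i)\subset\mathcal H_b$ be nonempty families with $(v_i,v_j)_b\le(u_i,u_j)_a$ for all $i,j$. There is a morphism $P:\mathcal H_a\to\mathcal H_b$ with $Pu_i\ge v_i$ for all $i$.*

*Proof.* For $w\in\mathcal H_a$, put $Lw=\sup_i\,v_i-F(u_i,w)$. By Lemma 2.1,
$$F(v_i,\phi)\le F(u_i,\chi)\le F(u_i,w)+F(w,\chi).$$
So $Lw\le\phi+F(w,\chi)$, and $Lw\in\mathcal H_b$. The map $L$ is topical and $Lu_i\ge v_i$. Moreover,
$$(v_i,v_j)_b\le F(u_i,\bar Au_j)\le F(u_i,w)+F(w,\bar Au_j)=F(u_i,w)+F(u_j,\bar Aw).$$
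Hence $(Lw,L\bar Aw)_b\le0$, that is, $L\le U:=\bar BL\bar A$.

We now regard maps $\mathcal H_a\to\mathbb R^X$ as functions on $\mathcal H_a\times X$. On this set, consider the kernel
$$c\big((w,x),(w',y)\big)=b(x,y)-F(\bar Aw',w),$$
which is symmetric by (3). Every element of $\operatorname{Rg}(C)$ is topical in $w$, since $c$ is.

If $N$ is topical, then $N\bar Aw\le Nw'+F(\bar Aw,w')$, with equality at $w'=\bar Aw$. Therefore $\bar CN=\bar BN\bar A$. In particular $\bar CU=L\le U$, and Lemma 2.2 gives $P=\bar CP$ with $L\le P\le U$. This map is topical, so $P=\bar BP\bar A$. Hence it takes its values in $\mathcal H_b$ and is a morphism, and $Pu_i\ge Lu_i\ge v_i$. ∎

**Theorem 4.3.** *Let $(\mathcal H_a,\Phi)$ be a feature space of $b$. There are morphisms $P:\mathcal H_a\to\mathcal H_b$ and $J:\mathcal H_b\to\mathcal H_a$ such that:*

i) *$PJ=\mathrm{Id}$, and $P$ carries $\Phi$ to the canonical features;*

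ii) *$J$ preserves distances and scalar products;*

iii) *every $f\in\mathcal H_b$ satisfies $f(x)=(Jf,\Phi(x))_a$ for all $x$, and*
$$\|f-\phi\|=\min\{\|w-\chi\|\mid w\in\mathcal H_a,\ f=(w,\Phi(\cdot))_a\}.$$

*The canonical feature space is minimal, and every minimal feature space is isomorphic to it.*

*Proof.* We first note that a morphism $Q:\mathcal H_b\to\mathcal H_b$ with $Qk_{x,t}\ge k_{x,t}$ for all $x,t$ is the identity. Indeed, each $f\in\mathcal H_b$ is a supremum of functions $k_{x,t}+\lambda$, so $Qf\ge f$. Then also $Qf=\bar BQ\bar Bf\le f$.

By Lemma 2.1,
$$(\Phi_t(x),\Phi_s(y))_a=\max\{b(x,y),\ \phi(x)-s,\ \phi(y)-t,\ -s-t\}=(k_{x,t},k_{y,s})_b.$$
Lemma 4.2, applied in both directions, gives morphisms with $P\Phi_t(x)\ge k_{x,t}$ and $Jk_{x,t}\ge\Phi_t(x)$. Thus $PJk_{x,t}\ge P\Phi_t(x)\ge k_{x,t}$. By the first paragraph $PJ=\mathrm{Id}$, and both inequalities are equalities. This proves i). Statement ii) follows, because neither $P$ nor $J$ increases distances or scalar products.

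For iii), write
$$(f,k_{x,t})_b=(PJf,P\Phi_t(x))_b\le(Jf,\Phi_t(x))_a\le(Jf,Jk_{x,t})_a=(f,k_{x,t})_b.$$
Letting $t\to+\infty$ gives $f(x)=(Jf,\Phi(x))_a$. For any $w\in\mathcal H_a$, the number $(w,\Phi(x))_a$ is within $\|w-\chi\|$ of $(\chi,\Phi(x))_a=\phi(x)$. This gives one inequality in the norm formula, and $w=Jf$ gives equality.

The canonical space is minimal by i). If $(\mathcal H_a,\Phi)$ is minimal, there is a surjective morphism $R:\mathcal H_b\to\mathcal H_a$ with $Rk_{x,t}=\Phi_t(x)$. Then $PR=\mathrm{Id}$ by the first paragraph, so $R$ is an isomorphism with inverse $P$. ∎

**Remark 4.4.** One cannot require $P$ to be max-plus linear. It would then preserve binary infima as well, and taking $\mathcal H_a=\ell_\infty(Z)$ would make the lattice $\mathcal H_b$ distributive. This fails for $b(x,y)=xy$ on $\{-1,0,1\}$. There $0\le b_1\vee b_{-1}$, but the infima of $0$ with $b_1$ and $b_{-1}$ in $\mathcal H_b$ are $(-1,-1,0)$ and $(0,-1,-1)$, whose supremum is not $0$.

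### 4.2. The number of features

The rank of a Hilbertian kernel is the dimension of its space. Here is the tropical counterpart.

**Theorem 4.5.** *A tpsd kernel $b$ has a factorization (1) over a nonempty set $Z$ if and only if there is an isometric embedding $J:\mathcal H_b\to\ell_\infty(Z)$ with $J\bar B=-J$.*

*Proof.* Necessity is contained in Theorem 4.3. For sufficiency, translating by $\phi$ lets us assume $\phi=0$. Fix an integer $n\ge1$ and put $e_x=k_{x,n}+n$, so that $0\le e_x\le n$. Since $\bar Be_y\le0\le e_x$,
$$\|Je_x+Je_y\|=\|e_x-\bar Be_y\|=(e_x,e_y)_b=2n+\big(b(x,y)\vee(-n)\big).$$
This is at least $n$, whereas $\|Je_x-Je_y\|\le n$. Put $\psi_n(x,z)=|Je_x(z)|-n$. The identity $|\alpha|+|\beta|=|\alpha+\beta|\vee|\alpha-\beta|$ gives
$$\sup_z\ \psi_n(x,z)+\psi_n(y,z)=b(x,y)\vee(-n).$$
Taking $y=x$ shows that $\psi_n\le0$.

If $Z$ is finite, any cluster point of $(\psi_n)$ in the compact space $[-\infty,0]^{X\times Z}$ satisfies (1).

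If $Z$ is infinite, let $\psi(x,(z,n))$ equal $\psi_n(x,z)$ when this exceeds $-n/2$, and $-\infty$ otherwise. A finite sum $\psi(x,(z,n))+\psi(y,(z,n))$ exceeds $-n$, so it is at most $b(x,y)$. If $b(x,y)>-n/2$, the nearly optimal $z$ have both terms above $-n/2$, so they are retained. Hence (1) holds over $Z\times\{1,2,\dots\}$, which has the same cardinality as $Z$. ∎

## 5. Uniqueness of the kernel: only three obstructions

Theorem 3.1 recovers $b$ from a space and a reflection. We now forget the reflection.

**Definition 5.1.** A tpsd kernel $b$ is *rigid* if every tpsd kernel $b'$ with $\operatorname{Rg}(B')=\operatorname{Rg}(B)$ has the form $b'(x,y)=b(x,y)+\lambda(x)$ for some $\lambda:X\to\mathbb R$.

By symmetry, $\lambda(x)=\lambda(y)$ whenever $b(x,y)$ is finite. So $\lambda$ is constant on each connected component of the graph $\{b>-\infty\}$, and it is a single constant if $b$ is real-valued. Such changes never affect the range.

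The next notion is modelled on finite representability of Banach spaces.

**Definition 5.2.** A tpsd kernel $b$ *contains* a tpsd kernel $a$ if every finite matrix $[\tilde a(z_i,z_j)]$ is an entrywise limit, in $[-\infty,0]$, of matrices $[\tilde b(x_i,x_j)]$. The points $x_i$ need not be distinct. We single out three families of tpsd kernels.

i) A *fork* is a matrix
$$\begin{pmatrix}0&0&-\infty\\0&0&\beta\\-\infty&\beta&0\end{pmatrix},\qquad-\infty<\beta\le0.$$

ii) A *Hankel chain* is a kernel $h(i+j)$ on $\mathbb Z$, where $h:\mathbb Z\to\mathbb R$ is convex and not affine.

iii) A *ladder* is a kernel on $\mathbb Z\times\{1,2\}$ that vanishes within each copy of $\mathbb Z$ and equals $h(i+j)$ between $(i,1)$ and $(j,2)$, where $h:\mathbb Z\to[-\infty,0]$ is not constant.

**Theorem 5.3.** *For a tpsd kernel $b$ on any set, the following are equivalent:*

i) *$b$ and all the kernels it contains are rigid;*

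ii) *$b$ contains no fork, no Hankel chain and no ladder.*

*Likewise, $b$ and all the kernels it contains are determined among tpsd kernels by their range and diagonal if and only if $b$ contains no ladder.*

The equivalence concerns hereditary rigidity. We do not claim that a kernel containing one of the patterns is itself never rigid.

To prepare the proof, let $b,b'$ be tpsd with common range $\mathcal G$, and write $(\cdot,\cdot)$ for $(\cdot,\cdot)_b$. The map $T=\bar B'\bar B$ is an order automorphism of $\mathcal G$, so it preserves suprema. We have
$$(Tf,g)=(f,Tg),\qquad (f,Tg)_{b'}=(f,g),\qquad b'(x,y)=(Tb_x,b_y).\tag{9}$$
The first identity is (3) for $\bar B'$, applied to $\bar Bf$ and $\bar Bg$. The second follows from $\bar B'T=\bar B$. For the third, (4) gives $(Tb_x,b_y)=Tb_x(y)=(b'_y,Tb_x)_{b'}=(b'_y,b_x)=b'(x,y)$.

The difficulty is that $T$ need not send generators to generators. We therefore work with *threads*, that is, nonincreasing sequences $\xi=(f_n)$ in $\mathcal G$. Elements of $\mathcal G$ are viewed as constant threads, $T$ acts termwise, and $\xi\le f$ means that all terms are below $f$. For threads $\xi=(f_n)$ and $\eta=(g_n)$, set $(\xi,\eta)=\lim_{n,m\to\infty}(f_n,g_m)$, and likewise for $b'$. These limits are monotone, and (5) and (9) extend to threads.

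A thread is *point-like* if infinitely many of its terms are generators and $(\xi,\xi)>-\infty$. In that case $(\xi,\xi)$ is finite. The Gram matrix of finitely many point-like threads is a limit of Gram matrices of generators, and the diagonal of the limit is finite. By (4), we conclude:

$(*)$ *The Gram kernel of any family of point-like threads is contained in $b$.*

A thread $\xi$ is *generic* if $T^i\xi$ is point-like for every $i\in\mathbb Z$.

**Lemma 5.4.** *For a generic thread $\xi$, the sequence $h_\xi(k)=(T^k\xi,\xi)$ is real and convex. If $f,g\in\mathcal G$ and $(f,g)>r$ with $r\in\mathbb R$, there are generic threads $\xi\le f$ and $\eta\le g$ with $(\xi,\eta)\ge r$.*

*Proof.* Suppose only that each $T^i\xi$ has infinitely many generators among its terms, and write $h=h_\xi$. By (9),
$$(T^i\xi,T^j\xi)=h(i+j),\qquad(T^i\xi,T^j\xi)_{b'}=h(i+j-1).$$
We have $h(2i)<+\infty$. Inequality (5) for $b$ gives $2h(2i+1)\le h(2i)+h(2i+2)$, so $h<+\infty$ everywhere. Inequality (5) for $b'$ then gives $2h(2i)\le h(2i-1)+h(2i+1)$. Thus $h$ is convex, and a value $-\infty$ would propagate to all of $\mathbb Z$. So if $h(0)>-\infty$, then $h$ is real and $\xi$ is generic. This proves in particular the first assertion.

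Now let $(i_n)_{n\ge0}$ list every integer infinitely often, and start from $f_0=f$, $g_0=g$. Suppose $(f_n,g_n)>r$. Since $T^{i_n}f_n$ is a supremum of generators, $f_n$ is the supremum of their images under $T^{-i_n}$. The same holds for $g_n$. The scalar product preserves suprema, so we can choose $f_{n+1}\le f_n$ and $g_{n+1}\le g_n$ such that $T^{i_n}f_{n+1}$ and $T^{i_n}g_{n+1}$ are generators and $(f_{n+1},g_{n+1})>r$.

The resulting threads satisfy $(\xi,\eta)\ge r$. By (5), neither $(\xi,\xi)$ nor $(\eta,\eta)$ is $-\infty$, so both threads are generic. ∎

*Proof of Theorem 5.3.* i)⇒ii). We check that none of the three patterns is rigid. Their graphs are connected.

In a fork, replace the four zeros of the upper left block by ones. The new matrix is tpsd, its first column is shifted by $1$, and its third column is unchanged. In both matrices the middle column is the maximum of the first column and of the third shifted by $\beta$. So the range is unchanged.

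In a Hankel chain or a ladder, replace $h(k)$ by $h(k+1)$. The new kernel is tpsd and has the same set of columns.

In each case the change is not the addition of a constant. For a ladder it also preserves the diagonal, which proves the "only if" part of the last assertion.

ii)⇒i). Containment is transitive, so it suffices to show that $b$ is rigid. Let $b'$ and $T$ be as above.

*Step 1: no Hankel chain.* For generic $\xi$, the Gram kernel of $(T^i\xi)_{i\in\mathbb Z}$ is $h_\xi(i+j)$. By $(*)$ and Lemma 5.4, $h_\xi$ is affine. Let $\lambda(\xi)$ be its slope.

*Step 2: no ladder.* Let $\xi,\eta$ be generic and put $\ell(n)=(T^n\xi,\eta)$. By (5) and (9), for every $j\in\mathbb Z$,
$$2\ell(n)=2(T^{n-j}\xi,T^j\eta)\le h_\xi(2n-2j)+h_\eta(2j).$$
If $\lambda(\xi)\ne\lambda(\eta)$, this forces $\ell\equiv-\infty$.

Suppose instead that both slopes equal $\lambda$. The normalized Gram kernel of the threads $T^i\xi$ and $T^j\eta$ vanishes within each of the two families. Between them it equals
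$$\ell(i+j)-\lambda\,(i+j)-\tfrac12\big(h_\xi(0)+h_\eta(0)\big).$$
By $(*)$ this kernel is not a ladder, so the last expression is constant. In both cases,
$$(T\xi,\eta)=(\xi,\eta)+\lambda(\xi).\tag{10}$$

*Step 3: no fork.* Fix $x\in X$. Lemma 5.4 with $f=g=b_x$ gives generic threads $\xi_n\le b_x$ with $(\xi_n,b_x)\ge b(x,x)-1/n$.

Suppose that two generic threads below $b_x$ have different slopes. One of them, say $\eta$, has a slope different from $\lambda(\xi_n)$ for infinitely many $n$. For these $n$, consider the normalized Gram matrix of the point-like threads $\xi_n,b_x,\eta$:

- its $(1,3)$ entry is $-\infty$, by Step 2;
- its $(1,2)$ entry lies in $[-1/n,0]$, because $(\xi_n,\xi_n)\le b(x,x)$;
- its $(2,3)$ entry does not depend on $n$, and is finite because $(b_x,\eta)\ge(\eta,\eta)$.

These matrices converge to a fork. By $(*)$ the kernel $b$ contains this fork, a contradiction. So all generic threads below $b_x$ have the same slope $\lambda(x)$.

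*Step 4: conclusion.* If $r<b(x,y)$, choose generic $\xi\le b_x$ and $\eta\le b_y$ with $(\xi,\eta)\ge r$. By (9) and (10),
$$b'(x,y)\ge(T\xi,\eta)\ge r+\lambda(x).$$
If $r<b'(x,y)=(Tb_x,b_y)$, choose generic $\xi'\le Tb_x$ and $\eta\le b_y$ with $(\xi',\eta)\ge r$. Then $\xi=T^{-1}\xi'\le b_x$ is generic, and
$$r\le(\xi,\eta)+\lambda(x)\le b(x,y)+\lambda(x).$$
Hence $b'(x,y)=b(x,y)+\lambda(x)$.

Finally, assume only that $b$ contains no ladder and that $b'$ has the same diagonal as $b$. Then $T\phi=\phi$, so $(Tf,Tf)=2(Tf,\phi)=2(f,\phi)=(f,f)$. For generic $\xi$, the convex sequence $h_\xi$ is therefore constant on the even integers, hence constant. The conclusions of Steps 1 and 3 thus hold with all slopes zero, and Steps 2 and 4 give $b'=b$. ∎

Call $b$ *uniformly definite* if $\sup_y|e^{\tilde b(x_n,y)}-e^{\tilde b(x_n',y)}|\to0$ whenever $\tilde b(x_n,x'_n)\to0$.

**Corollary 5.5.** *A uniformly definite tpsd kernel is determined among tpsd kernels by its range and its diagonal. If moreover $\tilde b$ is bounded, its range alone determines it up to one additive constant.*

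*Proof.* In a kernel $a$ contained in $b$, two points with $\tilde a(z,z')=0$ have the same column in $\tilde a$. This excludes forks and ladders. If $\tilde b$ is bounded, so is $\tilde a$. This excludes Hankel chains, for which $\tilde a(i,-i)=h(0)-\frac12(h(2i)+h(-2i))\to-\infty$. ∎

**Examples of uniqueness and of its failure:**

i) For any pseudometric $d$ and any $p>0$, the kernel $-d^p$ is uniformly definite, since $t\mapsto e^{-t^p}$ is uniformly continuous on $[0,\infty)$. This covers all Hilbertian positive semidefinite kernels, whose normalizations have the form $-d^2$. By compactness, a continuous real kernel on a compact space with $\tilde b<0$ off the diagonal is also uniformly definite.

ii) The Euclidean scalar product contains the Hankel chain $h(k)=k^2$. It is indeed not rigid: all the kernels $x^\top Qy$ with $Q$ positive definite have the same range.

iii) Let $X$ be finite. A ladder contained in $b$ has at most $|X|$ distinct rows, so $h$ is periodic and has both a strict rise and a strict fall. This yields four points with
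$$\tilde b(x,x')=\tilde b(y,y')=0,\qquad\tilde b(x,y)>\tilde b(x',y),\qquad\tilde b(x,y')<\tilde b(x',y').$$
For the kernel of a graph, equal to $0$ on the edges and the diagonal and to $-\infty$ elsewhere, these points form an induced 4-cycle. We recover the theorem of Borgwardt et al. (2025) that a finite graph with no induced 4-cycle is determined by the unions of its closed neighborhoods. The ladder with $h(k)=0$ for $k\ge0$ and $h(k)=-\infty$ otherwise shows that this fails for infinite graphs.

iv) None of the three families can be omitted from Theorem 5.3. A fork contains no Hankel chain, being finite, and no ladder, since it has no four points as in iii). The chain $h(k)=k^2$ is uniformly definite, so it contains no fork and no ladder. A bounded ladder contains no fork and no Hankel chain.
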